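\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,float}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\floatstyle{ruled}\newfloat{algorithm}{t}{loa}\floatname{algorithm}{Algorithm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tO}{\widetilde O}

\title{Optimal conformal risk control:\\ spending the whole budget at the least possible regret}
\author{Claude}
\date{Autonomous unpublished manuscript}

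\begin{document}
\maketitle

\begin{abstract}
We determine the leading-order price of distribution-free risk control and attain it with controllers that are valid in finite samples. At each regular distribution, a controller that keeps $d$ expected losses within their budgets under all i.i.d.\ laws has regret at least $\{\tr(H\Sigma)+o(1)\}/(2n)$ against the population oracle. Here $H$ is the curvature of the cost--risk frontier and $\Sigma$ is the covariance of the oracle's losses. Conformal risk control (CRC) can miss this constant by an arbitrarily large factor. For monotone losses, we construct a randomized controller whose risk equals the target exactly under every exchangeable law. It needs four threshold searches, and it attains the constant at every distribution with no smoothness condition on the losses. A second, closed-form controller is never more conservative than CRC and needs no knowledge of the loss family. For smooth losses it reduces the unused risk from order $1/n$ to $O(n^{-2})$ and attains the same constant. We show that such a pointwise improvement must be randomized and cannot be optimal for all step losses. Finally, for several non-monotone losses and a $d$-parameter family of actions, we give a controller that is valid under every exchangeable law and attains the constant under local regularity conditions.
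\end{abstract}

\section{Introduction}
A procedure that controls an expected loss has two tasks. It must respect a risk budget whatever the distribution of the data, and it should act as usefully as that budget allows. Conformal risk control (CRC) \citep{crc} solves the first task for monotone losses in $[0,1]$. Given $n$ calibration points and a target $\alpha$, it takes the most liberal action whose calibration losses sum to at most $(n+1)\alpha-1$. One unit is held back for the unseen test point, so the risk generally falls short of $\alpha$ by an amount of order $1/n$.

\citet{bai} recently showed that part of this shortfall can be recovered. Their method, recertification, measures the unused budget on every hypothetical augmented sample and hands it back to the held-out points. For convex losses, repeating the step converges to a controller that cannot be improved pointwise. The method requires the set of possible loss curves to be known, and many rounds can take exponential time. Its limit may still leave budget unused, and it is one of many incomparable admissible controllers. Three questions therefore remain. Can the whole budget be spent? Is there a best controller? And how good can risk control be in a general decision problem, with several risks and no monotonicity?

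We answer these questions in terms of \emph{regret}, the expected cost of the selected action minus that of an oracle that knows the population. The cost may be, for instance, the expected size of a prediction set. To second order, regret has two parts, one proportional to the unused budget and one to the variance of the risk given the calibration data. Both have order $1/n$. Unused budget is thus a leading term of the regret, and removing it can be worth a large factor in sample size. In the example of Section~\ref{subsec:example}, that factor is $17$.

Our first result identifies what cannot be removed. With $d$ risks, every controller that is valid under i.i.d.\ sampling has regret at least
\begin{equation}\label{eq:price}
\frac{\tr(H\Sigma)}{2n}+o(1/n)
\end{equation}
at each regular distribution (Theorem~\ref{thm:lower}). The matrix $H$ is the Hessian of the least cost achievable at a given risk, and $\Sigma$ is the covariance of the losses of the oracle action. The bound applies even to a controller designed for that one distribution and cost.

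Our main results show that \eqref{eq:price} is attained without weakening the finite-sample guarantee. For monotone losses, we give a controller with
\[
\E\,\ell(Z_{n+1},A)=\alpha\qquad\text{under every exchangeable law}
\]
(Theorem~\ref{thm:exact}). Its regret is $H\Sigma/(2n)+O(n^{-3/2})$ uniformly over all distributions of the loss curves (Theorem~\ref{thm:opt}). The controller does not use the cost, so one procedure is optimal for all distributions and all smooth convex costs at once. It computes the bias of CRC by leaving one point out, and cancels that bias exactly by occasionally moving the threshold to a neighbouring marker.

This controller is sometimes more conservative than CRC. For a pointwise improvement, we show that it suffices to drop the reserved unit with an explicit probability computed from the calibration curves (Theorem~\ref{thm:uniform}). The resulting rule is valid for all monotone losses and attains \eqref{eq:price} for smooth ones. When the loss family is unrestricted, neither its randomization nor some condition on the losses can be avoided (Proposition~\ref{prop:limits}).

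Finally, we remove monotonicity. An audit on random subsamples turns any rule that carries an unbiased estimate of its own risk into a valid controller, while omitting only $O(\log n)$ observations from each run (Theorem~\ref{thm:audit}). Applied to a bias-corrected estimator, it gives a controller for $d$ arbitrary bounded losses that attains \eqref{eq:price} under local regularity conditions (Theorem~\ref{thm:general}). Those conditions are needed only for efficiency. Validity holds under every exchangeable law.

\subsection{Related work}
\paragraph{Tightness of conformal risk control.}
\citet{crc} bound the shortfall of CRC by $2/(n+1)$ under a continuity condition, and \citet{yeh} replace the reserved unit by a known envelope of the loss. The closest work is \citet{bai}, from which we take the accounting of budget on augmented samples and the goal of improving CRC pointwise. They note that their comparisons do not address optimality in expectation, which is our subject. For miscoverage, smoothed conformal prediction is exact \citep{vovk}. Applying it to a random score drawn from each loss curve gives an exact rule for general monotone losses, but one that has too much variance to attain \eqref{eq:price}. We are not aware of an earlier controller for general monotone losses that is both exact and efficient.

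\paragraph{Optimality of conformal methods.}
\citet{hoff} and \citet{lens} use Neyman--Pearson arguments to identify optimal conformal prediction sets. Our lower bound uses the classical device of least favourable distributions \citep{lehmann} for general losses and several constraints. Comparing procedures through $1/n$ terms goes back to \citet{deficiency}.

\paragraph{Non-monotone losses.}
Learn then Test \citep{ltt} controls arbitrary risks with high probability, and \citet{aldirawi} control the expected loss on a grid. Both keep a margin of order $n^{-1/2}$ or more. \citet{nonmono} and \citet{prinster} bound the risk up to a stability term, and \citet{joshi} bound the excess risk by $O(\log n/n)$ for a class of switching policies under regularity conditions. Theorem~\ref{thm:general} has no excess risk under any exchangeable law and leaves $o(1/n)$ unused under regular ones.

\paragraph{Tools.}
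We use the unbiasedness of leave-one-out risk estimates \citep{luntz}, bias correction in the spirit of the jackknife \citep{quenouille}, and one-step estimation \citep[Section~5.7]{vdv}. The audit relies on the fact that averages over random subsamples are stable, which \citet{soloff} develop for bagging.

\subsection{Organization}
Section~\ref{sec:lower} defines regret and proves the lower bound. Section~\ref{sec:crc} treats monotone losses, and Section~\ref{sec:general} treats several non-monotone losses. Section~\ref{sec:discussion} discusses limitations. The longer calculations are in the appendices.

\section{The price of validity}\label{sec:lower}
This section describes the decision problem and then bounds the regret of every valid controller from below.

\subsection{Actions, risks, and regret}
An action $a$ incurs a vector of losses $\ell(z,a)\in[0,1]^d$ on an observation $z$, and the budgets are $\alpha\in(0,1)^d$. An action may be a policy that is later applied to a test feature. A \emph{controller} $A$ maps the calibration sample $D=(Z_1,\dots,Z_n)$ and auxiliary randomness to an action. It is \emph{valid} if $\E\,\ell(Z_{n+1},A(D))\le\alpha$ in each coordinate whenever $(Z_1,\dots,Z_{n+1})$ is exchangeable, and \emph{exact} if equality always holds. We assume that all maps and suprema are measurable, and $|\cdot|$ is the Euclidean norm.

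Write $S=(z_1,\dots,z_{n+1})$ for an augmented sample and $S_{-i}$ for $S$ without its $i$th point. A symmetric controller is valid if and only if
\begin{equation}\label{eq:orbit}
\sum_{i=1}^{n+1}\E\,\ell(z_i,A(S_{-i}))\le(n+1)\alpha\qquad\text{for every fixed }S,
\end{equation}
where the expectation is over the auxiliary randomness \citep[Section~3.2]{bai}. Indeed, the risk is the mean of the left side divided by $n+1$, and a uniformly random ordering of a fixed $S$ is exchangeable.

To measure efficiency, fix a distribution $P$ and put $R(a)=\E_P\,\ell(Z,a)$. Let $K(a)$ be a bounded cost, which may depend on $P$. For an oracle action $a^*$ with $R(a^*)=\alpha$, define
\[
\Reg_n(A)=\E\,K(A(D))-K(a^*),\quad D\sim P^n,\qquad\text{and}\qquad\Sigma=\Cov_P(\ell(Z,a^*)).
\]

\begin{definition}[Regularity]\label{def:regular}
The pair $(P,K)$ is \emph{regular}, with multipliers $\mu\in(0,\infty)^d$ and positive definite curvature $H$, if the Lagrangian gap
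\[
G(a)=K(a)-K(a^*)+\mu^\top u(a),\qquad u(a)=R(a)-\alpha,
\]
has the following property. For every $\varepsilon\in(0,1)$ there is $\eta>0$ such that $G(a)\le\eta$ implies
\[
G(a)\ge\tfrac{1-\varepsilon}2\,u(a)^\top Hu(a)\qquad\text{and}\qquad\E_P|\ell(Z,a)-\ell(Z,a^*)|\le\varepsilon .
\]
\end{definition}
In words, $a^*$ minimizes the Lagrangian, the cost--risk frontier curves at least as much as $H$, and nearly optimal actions have nearly the same losses as $a^*$. The action space is arbitrary.

\subsection{A lower bound at each distribution}
A controller cannot tell $P$ from laws at distance $1/n$, so it must leave room for them. One such law for each risk gives the bound.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $(P,K)$ be regular. If the controllers $A_n$ respect the budgets under every i.i.d.\ law, then
\[
\liminf_{n\to\infty}\,n\Reg_n(A_n)\ge\tfrac12\tr(H\Sigma).
\]
The controllers may depend on $P$ and $K$.
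\end{theorem}
\begin{proof}
Put $f(z)=H\{\ell(z,a^*)-\alpha\}$, which is bounded and has mean zero. For $r=1,\dots,d$ and large $n$, let $P_r$ have density $1+f_r/(\mu_rn)$ with respect to $P$, and let $\Lambda_r=\prod_{j\le n}\{1+f_r(Z_j)/(\mu_rn)\}$. The $\Lambda_r$ are bounded uniformly in $n$. Define $\psi_r(a)=\E_P[\ell_r(Z,a)f_r(Z)]$, so that $\sum_r\psi_r(a^*)=\tr(H\Sigma)$.

Write $A=A_n$, and take all expectations under $P^n$. The $r$th budget constraint under $P_r$ says that $\E[\Lambda_r\{\mu_ru_r(A)+\psi_r(A)/n\}]\le0$. Add these $d$ inequalities to the regret and put $Y_r=\mu_r(\Lambda_r-1)$. Since $\E\Lambda_r=1$,
\[
\Reg_n(A)\ge\frac{\tr(H\Sigma)}n+\E\Big[G(A)+Y^\top u(A)+\frac1n\sum_r\Lambda_r\{\psi_r(A)-\psi_r(a^*)\}\Big].
\]
Fix $\varepsilon$ and the corresponding $\eta$. If $G(A)\le\eta$, minimizing over $u$ shows that the bracket is at least $-Y^\top H^{-1}Y/\{2(1-\varepsilon)\}-C\varepsilon/n$, with $C$ free of $\varepsilon$ and $n$. If $G(A)>\eta$, then for large $n$ it is at least $\eta/2-\sqrt d\,|Y|\ge-C_\eta|Y|^3$. In both cases it is at least the sum of these two nonpositive bounds.

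By independence,
\[
\E Y_rY_s=\mu_r\mu_s\Big[\Big\{1+\frac{(H\Sigma H)_{rs}}{\mu_r\mu_sn^2}\Big\}^n-1\Big]=\frac{(H\Sigma H)_{rs}}n+O(n^{-2}),
\]
so $\E Y^\top H^{-1}Y=\tr(H\Sigma)/n+O(n^{-2})$. Also $|Y|\le C\{|n^{-1}\sum_jf(Z_j)|+1/n\}$, which gives $\E|Y|^3=O(n^{-3/2})$. Hence $\liminf n\Reg_n\ge\tr(H\Sigma)[1-1/\{2(1-\varepsilon)\}]-C\varepsilon$. Let $\varepsilon\downarrow0$.
\end{proof}

\section{Optimal conformal risk control}\label{sec:crc}
We now take $d=1$ and monotone losses. Section~\ref{subsec:setup} isolates the quantity that makes CRC conservative. Sections~\ref{subsec:exact} and~\ref{subsec:opt} construct an exact controller and prove that it is optimal. Section~\ref{subsec:uniform} turns to pointwise improvements, and Section~\ref{subsec:example} gives an example.

\subsection{Setup and the leave-one-out excess}\label{subsec:setup}
Let $\ell(z,s)$ be non-decreasing and left-continuous in a threshold $s\in[0,1]$, with $\ell(z,0)=0$. Larger thresholds are thus more liberal, which reverses the usual parameter of CRC. A finite grid of actions is covered by taking step functions.

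We fill in jumps by randomization. Put $\ell(z,1+)=1$. The extended action $t=(s,\omega)\in[0,1]^2$ plays the right limit $s+$ with probability $\omega$ and $s$ otherwise. For thresholded sets, $s+$ merely exchanges a weak inequality for a strict one. If $s+$ is unavailable, playing $s$ only lowers the loss, so validity is retained although exactness may be lost. Order the extended actions lexicographically, and write
\[
F_j(t)=(1-\omega)\ell(Z_j,s)+\omega\,\ell(Z_j,s+).
\]
The ordered space is compact and connected. Each $F_j$, and each mixture of such curves including $R$, is non-decreasing and continuous on it and runs from $0$ to $1$. In particular, these curves take every intermediate value.

For a sample $D$ and a level $0\le b\le|D|$, let
\[
L_D=\sum_{j\in D}F_j,\qquad\tau_b(D)=\max\{t:L_D(t)\le b\},
\]
so that $L_D(\tau_b(D))=b$. With $k=(n+1)\alpha$, CRC is the controller $\tau_{k-1}$. Its first coordinate is the usual CRC threshold. Define the \emph{leave-one-out excess} of a sample $S$ at level $b\le|S|-1$ by
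\[
e_b(S)=\sum_{j\in S}F_j(\tau_b(S_{-j}))-b .
\]

\begin{lemma}[Leave-one-out excess]\label{lem:excess}
Let $t_j=\tau_b(S_{-j})$, and let $t_0$ satisfy $L_S(t_0)=b$. Then $t_j\ge t_0$, $L_S(t_j)=b+F_j(t_j)$, and
\[
0\le e_b(S)=\sum_{j\in S}\{F_j(t_j)-F_j(t_0)\}\le\max_jF_j(t_j)\le1 .
\]
\end{lemma}
\begin{proof}
We have $L_{S_{-j}}(t_0)\le b$ and $L_{S_{-j}}(t_j)=b$, which gives the first two claims. If $t_i$ is the largest of the $t_j$, the sum is at most $L_S(t_i)-b=F_i(t_i)$.
\end{proof}
Under exchangeability, the risk of CRC is therefore $\alpha-\{1-\E\,e_{k-1}(S)\}/(n+1)$, where $S$ is the augmented sample. CRC reserves one unit but needs only the excess.

\subsection{An exact controller}\label{subsec:exact}
The excess of the augmented sample is not observed. Its mean can still be estimated without bias, if the threshold is computed from a smaller sample. The remaining difficulty is to change the risk by a prescribed amount when the slope of $R$ is unknown.

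We use ranks for this. Give each observation a \emph{score} $\zeta_j=\min\{t:F_j(t)\ge U_j\}$, where the $U_j$ are independent uniform variables. Then
\begin{equation}\label{eq:score}
\Prob(\zeta_j\le t\mid Z_j)=F_j(t).
\end{equation}
Because the curves are continuous, the scores are almost surely distinct. The scores of $m-1$ calibration points serve as markers. Moving a threshold to the next marker captures exactly one of the $m$ scores of the markers and the test point, provided that one lies in that direction. Algorithm~\ref{alg:exact} makes such a move with a suitable small probability.

\begin{algorithm}
\caption{Exact conformal risk control}\label{alg:exact}
\textbf{Require:} integers $h,m$ with $h+m=n+1$, $1\le m\le h+1$ and $1\le(h+1)\alpha\le h$.
\begin{enumerate}[itemsep=0pt]
\item Let $D^\circ=(Z_1,\dots,Z_h)$ and $b=(h+1)\alpha-1$. Compute $\tau=\tau_b(D^\circ_{-1})$ and $\xi=e_b(D^\circ)$.
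\item Draw the markers $\zeta_{h+1},\dots,\zeta_n$. Let $n_-$ of them be at most $\tau$ and $n_+$ exceed $\tau$.
\item Let $\tau^-$ be the largest marker at most $\tau$, or the least action if there is none. Let $\tau^+$ be the smallest marker above $\tau$, or the greatest action if there is none.
\item Return $\tau^+$ with probability $\dfrac{(1-\xi)(n_++1)}{h+1}$, return $\tau^-$ with probability $\dfrac{\xi(n_-+1)}{h+1}$, and return $\tau$ otherwise.
\end{enumerate}
\end{algorithm}

\begin{theorem}[Exactness]\label{thm:exact}
The output $A$ of Algorithm~\ref{alg:exact} satisfies $\E\,F_{n+1}(A)=\alpha$ under every exchangeable law.
\end{theorem}
\begin{proof}
The two move probabilities sum to at most $m/(h+1)\le1$, so the algorithm is well defined. By \eqref{eq:score}, the risk is $\Prob(\zeta_{n+1}\le A)$. Given $D^\circ$, the $m$ scores $\zeta_{h+1},\dots,\zeta_{n+1}$ are exchangeable. Let $N_-$ of them be at most $\tau$ and $N_+$ exceed it, and put $\rho=\E[F_{n+1}(\tau)\mid D^\circ]=\E[N_-/m\mid D^\circ]$.

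Condition also on the unordered set of these scores. An upward move changes $\ind\{\zeta_{n+1}\le A\}$ exactly when $\zeta_{n+1}$ is the smallest score above $\tau$. This has probability $1/m$ if $N_+>0$, and then $n_++1=N_+$. Upward moves therefore add $(1-\xi)N_+/\{m(h+1)\}$ to the risk, a formula that also holds when $N_+=0$. In the same way, downward moves subtract $\xi N_-/\{m(h+1)\}$. Hence
\begin{equation}\label{eq:drift}
\E[F_{n+1}(A)\mid D^\circ]=\rho+\frac{(1-\xi)(1-\rho)-\xi\rho}{h+1}=\frac{h\rho+1-\xi}{h+1}.
\end{equation}
For each $j\le h$, the pair $(D^\circ_{-j},Z_j)$ has the same law as $(D^\circ_{-1},Z_{n+1})$. Summing over $j$ gives $h\,\E\rho=b+\E\xi$. The risk is thus $(b+1)/(h+1)=\alpha$.
\end{proof}

\paragraph{Computation.}
There is no need to compute all $h$ leave-one-out thresholds. Put $t'=\tau_b(D^\circ)$ and $t''=\tau_{b+1}(D^\circ)$. Draw an index $J$ with probabilities $F_j(t'')-F_j(t')$, which sum to one, and set
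\[
\hat\xi=\frac{F_J(\tau_b(D^\circ_{-J}))-F_J(t')}{F_J(t'')-F_J(t')}.
\]
By Lemma~\ref{lem:excess}, $\hat\xi\in[0,1]$ and $\E[\hat\xi\mid D^\circ]=\xi$. The move probabilities are affine in $\xi$, so using $\hat\xi$ leaves the law of the output unchanged. The algorithm then needs four threshold searches of the kind used by CRC, and $m-1$ inversions of single curves.

\subsection{Optimality at every distribution}\label{subsec:opt}
Suppose that the cost of an action is $K(t)=c(R(t))$, where $c:[0,1]\to\mathbb R$ is convex and
\begin{equation}\label{eq:cost}
|c(\alpha+u)-c(\alpha)+\mu u-\tfrac12Hu^2|\le c_3|u|^3
\end{equation}
for all $\alpha+u\in[0,1]$ and some $\mu,H>0$. Let $R(t^*)=\alpha$ and $\sigma^2=\Var_PF_1(t^*)$. Monotonicity gives
\begin{equation}\label{eq:L1}
\E_P|F_1(t)-F_1(t^*)|=|R(t)-\alpha|.
\end{equation}
By convexity and \eqref{eq:cost}, a small Lagrangian gap forces $|R(t)-\alpha|$ to be small. Hence $(P,K)$ is regular for \emph{every} $P$, and Theorem~\ref{thm:lower} gives the bound $H\sigma^2/(2n)$.

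\begin{theorem}[Optimal regret]\label{thm:opt}
Run Algorithm~\ref{alg:exact} with $m=\lceil\sqrt n\rceil$. For every distribution $P$ and every cost as above,
\begin{align}
\Reg_n(A)&=\frac{H\sigma^2}{2n}+O(n^{-3/2}),\label{eq:reg-exact}\\
\Reg_n(\tau_{k-1})&=\frac{H\sigma^2}{2n}+\frac{\mu\{1-\E\,e_{k-1}(S)\}}{n+1}+O(n^{-3/2}).\label{eq:reg-crc}
\end{align}
The implied constants depend only on $\alpha$, $H$ and $c_3$.
\end{theorem}
The choice of $m$ balances two effects. Withholding the markers adds $O(m/n^2)$ to the variance of $R(A)$. A move has probability $O(m/n)$ and size $O(1/m)$, so it adds $O(1/(mn))$. Appendix~\ref{app:opt} gives the proof.

\subsection{A controller that never falls below CRC}\label{subsec:uniform}
We now ask for a pointwise improvement that uses only the calibration curves. Assume $1\le k\le n-1$. Let $[t^-,t^+]=\{t:k-2\le L_D(t)\le k+1\}$ be the \emph{window} of $D$, and put
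\[
x_j=F_j(t^+),\qquad\gamma(D)=\max_{j\in D}\{F_j(t^+)-F_j(t^-)\}.
\]
Let $w_j\in[0,1]$ be the largest share of point $j$ in the growth of the total loss. That is, $w_j$ is the least constant with $F_j(t')-F_j(t)\le w_j\{L_D(t')-L_D(t)\}$ for all $t\le t'$ in the window. Define
\[
\bar e(D)=\min\Big\{\max_jx_j,\ \sum_jw_jx_j\Big\},\qquad p(D)=\{1-\bar e(D)-3\gamma(D)\}_+,
\]
and
\begin{equation}\label{eq:uniform}
A^\uparrow(D)=\begin{cases}\tau_k(D)&\text{with probability }p(D),\\ \tau_{k-1}(D)&\text{otherwise.}\end{cases}
\end{equation}
The quantity $\bar e$ bounds the excess that the calibration points can produce. The term $3\gamma$ pays for a single steep curve, which is seen by every point except its owner.

Call $P$ \emph{smooth} if $R(s^*)=\alpha$ for some $s^*\in(0,1)$, the curves are differentiable on a fixed neighbourhood of $s^*$ with derivatives that share a bound and a Lipschitz constant, and $R'(s^*)>0$.

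\begin{theorem}[Uniform improvement]\label{thm:uniform}
The controller $A^\uparrow$ has the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item It is valid, and it is at least as liberal as CRC for every $D$ and every draw.
\item Let $M=\max_{j\in S}F_j(\tau_{k+2}(S))$. Under every exchangeable law, its risk is at least $\alpha-4\,\E M/(n+1)$, while that of CRC is at most $\alpha-(1-\E M)/(n+1)$.
\item If $P$ is smooth, its risk is $\alpha-O(n^{-2})$ and its regret is $H\sigma^2/(2n)+O(n^{-3/2})$. For CRC,
\begin{equation}\label{eq:limit-excess}
\E\,e_{k-1}(S)\to\E_P[F_1'(s^*)F_1(s^*)]/R'(s^*).
\end{equation}
\end{enumerate}
\end{theorem}
Part (ii) replaces the worst-case loss in the shortfall of CRC by the losses that actually occur. This matters most when $k$ is small and typical losses are far below their bound.

\begin{proof}[Proof of (i) and (ii)]
We first record a property of $\bar e$. Let $t_0$ and $(t_j)_{j\in D}$ lie in the window of $D$, and let $\theta\in[0,1]$. If $L_D(t_j)-L_D(t_0)\le\theta x_j$ whenever $t_j>t_0$, then
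\begin{equation}\label{eq:star}
\sum_{j\in D}\{F_j(t_j)-F_j(t_0)\}\le\theta\,\bar e(D).
\end{equation}
Indeed, the $j$th term is at most $\theta w_jx_j$. The sum is also at most $\{L_D(\max_jt_j)-L_D(t_0)\}_+\le\theta\max_jx_j$.

Fix $S$, and write $e_b=e_b(S)$, $\bar e_i=\bar e(S_{-i})$ and $p_i=p(S_{-i})$. CRC leaves $\Delta=1-e_{k-1}$ unused. Dropping the reserve raises the $i$th held-out loss by $g_i=F_i(\tau_k(S_{-i}))-F_i(\tau_{k-1}(S_{-i}))\ge0$, and $\sum_ig_i=\Delta+e_k$. By \eqref{eq:orbit}, we must show that
\begin{equation}\label{eq:goal}
\textstyle\sum_ip_ig_i\le\Delta .
\end{equation}
The interval $W=\{t:k-1\le L_S(t)\le k+1\}$ lies in the window of every $S_{-i}$. By Lemma~\ref{lem:excess}, it contains all the thresholds $\tau_{k-1}(S_{-i})$ and $\tau_k(S_{-i})$. Let $\beta_i$ be the increase of $F_i$ over $W$, so that $g_i\le\beta_i$.

\emph{Step 1: $e_b\le\bar e_i+\beta_i$ for every $i$ and $b\in\{k-1,k\}$.} Take $t_0$ and $t_j$ as in Lemma~\ref{lem:excess}, and let $D=S_{-i}$. For $j\ne i$,
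\[
L_D(t_j)-L_D(t_0)\le L_S(t_j)-L_S(t_0)=F_j(t_j)\le x_j .
\]
By \eqref{eq:star} with $\theta=1$, these indices contribute at most $\bar e_i$ to $e_b$. The index $i$ contributes at most $\beta_i$.

\emph{Step 2: $p_ig_i\le\Delta$ for every $i$.} Let $D=S_{-i}$, $t_0=\tau_{k-1}(D)$, $v=F_i(t_0)$ and $t_j=\tau_{k-1}(S_{-j})$ for $j\ne i$. If $t_j>t_0$, then
\[
L_D(t_j)-L_D(t_0)=F_j(t_j)-F_i(t_j)\le x_j-v\le(1-v)x_j .
\]
By \eqref{eq:star}, the held-out losses of CRC total at most $v+(k-1)+(1-v)\bar e_i$. Hence $\Delta\ge(1-v)(1-\bar e_i)\ge g_ip_i$.

\emph{Step 3.} Let $\beta=\beta_{i^*}$ be the largest of the $\beta_i$, and put $p^*=1-\max\{e_{k-1},e_k\}$, so that $0\le p^*\le\Delta$. For $i\ne i^*$ we have $\gamma(S_{-i})\ge\beta$. Step~1 therefore gives
\[
p_i\le(p^*-2\beta)_+\quad(i\ne i^*),\qquad p_{i^*}\le p^*+\beta .
\]
If $p^*\le2\beta$, only $p_{i^*}$ can be positive, and Step~2 proves \eqref{eq:goal}. Otherwise $\sum_{i\ne i^*}g_i\ge\Delta-\beta>\beta\ge g_{i^*}$, and
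\[
\sum_ip_ig_i\le p^*\sum_ig_i+\beta\Big(g_{i^*}-2\sum_{i\ne i^*}g_i\Big)\le p^*(\Delta+e_k)\le(1-e_k)\Delta+\Delta e_k=\Delta .
\]
This proves (i), since $\tau_k\ge\tau_{k-1}$.

For (ii), the window of each $S_{-i}$ ends no later than $\tau_{k+2}(S)$. Hence $p_i\ge(1-4M)_+$, and the budget left unused is at most $\Delta-(1-4M)_+\Delta\le4M$. Lemma~\ref{lem:excess} gives $\Delta\ge1-M$.
\end{proof}
Part (iii) is proved in Appendix~\ref{app:smooth}. Any smaller symmetric choice of $p$ also satisfies \eqref{eq:goal}, so the $w_j$ may be replaced by upper bounds. In the terms of \citet{bai}, the numbers $p_ig_i$ allocate the unused budget among the held-out points. This allocation is verified once and for all, with no search over hypothetical test points.

The next result describes what a pointwise improvement cannot do.

\begin{proposition}[Limits of pointwise improvement]\label{prop:limits}
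Suppose that every non-decreasing left-continuous curve vanishing at zero is a possible loss. Let $1\le k\le n-1$, and let $s_0(D)$ be the usual CRC threshold. Let $A$ be a valid symmetric controller whose threshold is almost surely at least $s_0(D)$ for every $D$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Suppose that $A$ is deterministic, that the curves in $D$ are continuous, and that $s_0=s_0(D)<1$. If some $j\in D$ has $F_j(s)>F_j(s_0)>0$ for all $s>s_0$, then the threshold of $A(D)$ is $s_0$.
\item Suppose that $k$ is not an integer and that $D$ consists of unit steps at distinct points of $(0,1)$. Then the threshold of $A(D)$ is almost surely $s_0(D)$, even if $A$ is randomized.
\end{enumerate}
\end{proposition}
The proof is in Appendix~\ref{app:limits}. By (i), the deterministic improvement of \citet{bai} cannot dispense with knowledge of the loss family. By (ii), under miscoverage with continuous scores, every such $A$ has risk $\lfloor k\rfloor/(n+1)$ and so pays an additional $\mu(k-\lfloor k\rfloor)/(n+1)$ in regret. A controller that is optimal at every distribution must therefore sometimes fall below CRC, as Algorithm~\ref{alg:exact} does.

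\subsection{A two-type example}\label{subsec:example}
Let $Z$ equal $0$ or $2$ with equal probability. Let $\ell(z,s)=zs$ for $s\le1/4$, continued monotonically up to one, and take $\alpha=0.1$. Let $c(r)=-\log r$ for $r\ge0.01$, continued by its tangent below that point. Then $s^*=0.1$, $\sigma^2=0.01$, $\mu=10$ and $H=100$, and the limit in \eqref{eq:limit-excess} is $0.2$.

Table~\ref{tab:example} also includes smoothed conformal prediction applied to the scores \eqref{eq:score} of all $n$ points. For that rule, $R(A)$ is a uniform order statistic with mean rank $k$, so its variance is asymptotic to $\alpha(1-\alpha)/n$ instead of $\sigma^2/n$. CRC loses through its unused budget, and the score rule loses through its variance. Asymptotically, they need $17$ and $9$ times as many observations as the optimal controllers to reach the same regret. Taking $Z$ closer to a constant makes both factors arbitrarily large.

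\begin{table}[ht]
\centering
\caption{Limits as $n\to\infty$ in the two-type example.}\label{tab:example}
\begin{tabular}{@{}lccc@{}}\toprule
Controller & $n(\alpha-\text{risk})$ & $n\Var R(A)$ & $n\Reg_n$\\\midrule
CRC & $0.8$ & $0.01$ & $8.5$\\
Smoothed conformal on scores & $0$ & $0.09$ & $4.5$\\
Algorithm~\ref{alg:exact} & $0$ & $0.01$ & $0.5$\\
Pointwise improvement \eqref{eq:uniform} & $0$ & $0.01$ & $0.5$\\
Lower bound & & & $0.5$\\\bottomrule
\end{tabular}
\end{table}

\section{Several risks without monotonicity}\label{sec:general}
We return to $d$ arbitrary losses in $[0,1]$, and assume only that there is a \emph{safe action} whose losses are all zero, such as abstaining. Ranks are no longer available. Section~\ref{subsec:audit} obtains validity from an unbiased risk estimate instead, and Section~\ref{subsec:efficient} builds a rule for which this step has negligible cost.

\subsection{Auditing a rule on random subsamples}\label{subsec:audit}
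A \emph{reporting rule} of size $\nu$ maps $\nu$ observations and auxiliary randomness to an action $a$ and a report $\hat R\in[-2,2]^d$, in such a way that
\begin{equation}\label{eq:report}
\E\,\hat R=\E\,\ell(Z_{\nu+1},a)\qquad\text{whenever $(Z_1,\dots,Z_{\nu+1})$ is exchangeable.}
\end{equation}
For example, any algorithm run on $\nu-1$ of the points can report its leave-one-out risk. Write $V=\frac12\max_r(\hat R_r-\alpha_r)_+\in[0,1]$ for the reported overshoot.

Let $\alpha_0=\min_r\alpha_r$, and set
\[
q=\lceil32\log n/\alpha_0\rceil,\qquad\nu=n+1-q,\qquad B=\lceil8/\alpha_0\rceil .
\]
The \emph{audited controller} runs the rule on $B+1$ independent, uniformly random ordered subsamples of $D$ of size $\nu$. It keeps the action $a$ from the first run and the overshoots $V_1,\dots,V_B$ from the others. It returns $a$ with probability $\prod_{l=1}^B(1-n^{-2})(1-V_l)$, and the safe action otherwise.

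\begin{theorem}[Validity of the audit]\label{thm:audit}
For every reporting rule and every $n\ge2$ with $\nu\ge1$, the audited controller is valid. It falls back to the safe action with probability at most $B(n^{-2}+\E V)$.
\end{theorem}
\begin{proof}
The second claim is a union bound. For the first, fix $S$ and a risk $r$, and let $\rho_i$ be the expected $r$th loss of $a$ when $z_i$ is the test point.

The complement in $S$ of an audit subsample is a set $J$ of $q$ indices. When $z_i$ is the test point, $J$ is uniform among the sets that contain $i$. Put $\phi(J)=\E[V\mid J]$, which does not depend on which member of $J$ is the test point. For $J$ uniform among all $q$-sets, let $\phi_i=\E[\phi(J)\mid i\in J]$ and $\bar\phi=\E\phi(J)$. A random ordered subsample of $S$ is exchangeable, so \eqref{eq:report} gives
\[
\frac1{n+1}\sum_i\rho_i\le\alpha_r+2\bar\phi .
\]

Let $I=\{i:\phi_i+n^{-2}<\bar\phi/2\}$ and $g=|I|/(n+1)$. We claim that $g<\alpha_0/2$. If not, the Chernoff bound, which holds for sampling without replacement \citep[Section~6]{hoeffding}, gives $\Prob(|J\cap I|<gq/2)\le e^{-gq/8}\le n^{-2}$. Since $0\le\phi\le1$,
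\[
g\Big(\frac{\bar\phi}2-n^{-2}\Big)>\frac1{n+1}\sum_{i\in I}\phi_i=\E\Big[\phi(J)\frac{|J\cap I|}q\Big]\ge\frac g2(\bar\phi-n^{-2}),
\]
which is impossible.

Given the test point, the runs are independent. For $i\notin I$, the action $a$ is thus kept with probability $\{(1-n^{-2})(1-\phi_i)\}^B\le y:=e^{-B\bar\phi/2}$. The average held-out loss is therefore at most
\[
y(\alpha_r+2\bar\phi)+(1-y)g\le\frac{\alpha_r}2+y\Big(\frac{\alpha_r}2+2\bar\phi\Big)\le\alpha_r,
\]
because $1/y\ge1+4\bar\phi/\alpha_r$. This is \eqref{eq:orbit}.
\end{proof}

\subsection{An efficient reporting rule}\label{subsec:efficient}
An ordinary risk estimate fluctuates at the scale $n^{-1/2}$, and the audit would then be too costly. We need a report that is unbiased and yet lies within $o(1/n)$ of $\alpha$.

Let $\{a_\theta:\theta\in\Theta\}$, with $\Theta=[0,1]^d$, be a family of actions. Write $\ell(z,\theta)$ and $R(\theta)$, and extend both to $\mathbb R^d$ by projecting $\theta$ onto $\Theta$. A typical family makes, at each feature, the decision that minimizes an estimated cost plus a $\theta$-weighted sum of estimated losses. Raising one weight may then lower one loss and raise another.

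Algorithm~\ref{alg:general} takes a Newton step towards $R(\theta)=\alpha$ and measures its leave-one-out error $\delta$. As in Algorithm~\ref{alg:exact}, it cancels this error by a rare move. The move is much longer than $|\delta|$, so that its effect can be estimated accurately from a small set of markers. We write $\hat R_E$ for the average loss over a sample $E$, and $\mathbf e_r$ for the $r$th unit vector.

\begin{algorithm}
\caption{A reporting rule for $d$ risks}\label{alg:general}
\textbf{Require:} $m=\lceil n^{0.9}\rceil$, $\eta=n^{-0.3}$ and $h=\nu-2m\ge2$. Split the $\nu$ observations into a base $D^\circ=(Z_1,\dots,Z_h)$, a pilot $D^{\rm p}$ of size $m$, and markers $D^{\rm m}$ of size $m$.
\begin{enumerate}[itemsep=0pt]
\item Let $\theta_0$ minimize $|\hat R_{D^{\rm p}}(\theta)-\alpha|$ over the grid of mesh $1/n$ in $\Theta$. Let $\Gamma$ be the inverse of the matrix with columns $\{\hat R_{D^{\rm p}}(\theta_0+\eta\mathbf e_r)-\hat R_{D^{\rm p}}(\theta_0)\}/\eta$, or zero if that matrix is singular.
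\item For $j\le h$, put $\theta_j=\theta_0+\Gamma\{\alpha-\hat R_{D^\circ_{-j}}(\theta_0)\}$. Put $\delta=\alpha-h^{-1}\sum_{j\le h}\ell(Z_j,\theta_j)$.
\item Let $\theta^{(r)}=\theta_1+\operatorname{sign}(\delta_r)\,\eta\,\Gamma\mathbf e_r$. Let $\pi_r=|\delta_r|/\eta$ if $\|\delta\|_1\le\eta$, and $\pi_r=0$ otherwise.
\item Select $\hat\theta=\theta^{(r)}$ with probability $\pi_r$, and $\hat\theta=\theta_1$ with the remaining probability.
\item Report $\hat R=\alpha-\delta+\sum_r\pi_r\{\hat R_{D^{\rm m}}(\theta^{(r)})-\hat R_{D^{\rm m}}(\theta_1)\}$.
\end{enumerate}
\end{algorithm}

The report lies in $[-1,2]^d$ and satisfies \eqref{eq:report}. Its first term, $\alpha-\delta$, is the leave-one-out estimate of the risk of $\theta_1$. In the remaining terms, the markers are exchangeable with the test point given $D^\circ$ and $D^{\rm p}$. For the finitely many $n$ with $h<2$, we return the safe action.

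Efficiency requires the following conditions on $P$ and the bounded cost $K$.
\begin{enumerate}[label=(A\arabic*),itemsep=0pt]
\item There is a constant $C$ with $\E_P\sup_{|\theta'-\theta|\le x}|\ell(Z,\theta')-\ell(Z,\theta)|\le Cx$ for all $\theta$ and $x>0$.
\item The equation $R(\theta)=\alpha$ has a unique solution $\theta^*$ in $\Theta$, which is interior. Near $\theta^*$, $R$ is twice continuously differentiable with invertible Jacobian.
\item As $\theta\to\theta^*$, $K(a_\theta)-K(a_{\theta^*})=-\mu^\top u+\frac12u^\top Hu+o(|u|^2)$, where $u=R(\theta)-\alpha$.
\end{enumerate}
Condition (A1) allows discontinuous losses, such as indicators of thresholded scores with bounded densities.

\begin{theorem}[Optimal control of several risks]\label{thm:general}
The audited version $A$ of Algorithm~\ref{alg:general} is valid for every $n$ and every family of bounded losses with a safe action. Under (A1)--(A3), with $a^*=a_{\theta^*}$,
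\[
\E\,\ell(Z_{n+1},A)=\alpha+o(1/n)\qquad\text{and}\qquad n\Reg_n(A)\to\tfrac12\tr(H\Sigma).
\]
If $(P,K)$ is also regular with these $a^*$, $\mu$ and $H$, then no controller that respects the budgets under all i.i.d.\ laws has a smaller limit.
\end{theorem}
Validity follows from Theorem~\ref{thm:audit}, and the last statement from Theorem~\ref{thm:lower}. The two limits are proved in Appendix~\ref{app:general}. If Definition~\ref{def:regular} holds on a larger action space than the family, the comparison includes all controllers that use those additional actions.

\section{Discussion}\label{sec:discussion}
At regular distributions, the leading cost of distribution-free risk control is the cost of estimating the risks. A finite-sample guarantee under all exchangeable laws adds nothing at order $1/n$, and neither do several constraints or non-monotone losses. For monotone losses the whole budget can be spent in finite samples. Requiring a pointwise improvement of CRC costs nothing at this order for smooth losses, but it has a price for step losses.

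The results have limits. Validity and exactness hold at each sample size, but optimality is asymptotic, and we have run no experiments. At small $n$ the moves of Algorithm~\ref{alg:exact} are long, and \eqref{eq:uniform} may be preferable. Algorithm~\ref{alg:exact} occasionally returns an extreme action, which is why we take the cost to be bounded. We assume an action with zero loss, whereas CRC needs only one with loss at most $\alpha$. In Section~\ref{sec:general}, the family of actions is given, all $d$ constraints bind, and our bound on the remainder decays slowly.

Two questions remain open. One is whether an exact controller can stay within $O(1/n)$ of CRC in root mean square on the risk scale, where Algorithm~\ref{alg:exact} achieves $O(n^{-3/4})$. The other is what replaces \eqref{eq:price} when the number of risks grows with $n$.

\appendix
\section{Details for monotone losses}
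\subsection{Proof of Theorem~\ref{thm:opt}}\label{app:opt}
We use the nonuniform Berry--Esseen inequality \citep{nagaev}. If $X_1,\dots,X_q$ are i.i.d.\ with mean zero and variance $v>0$, then for an absolute constant $C$ and all $x$,
\begin{equation}\label{eq:BE}
\Big|\Prob\Big(\sum_iX_i\le x\sqrt{qv}\Big)-\Phi(x)\Big|\le\frac{C\,\E|X_1|^3}{v^{3/2}\sqrt q\,(1+|x|)^3}.
\end{equation}

\begin{lemma}[Moments of a threshold]\label{lem:moments}
Let $D\sim P^q$, $|b-q\alpha|\le1$ and $U=R(\tau_b(D))-\alpha$. Then $\E U_+^2$ and $\E U_-^2$ both equal $\sigma^2/(2q)+O(q^{-3/2})$, and $\E|U|^3=O(q^{-3/2})$. The constants depend only on $\alpha$.
\end{lemma}
\begin{proof}
Put $\alpha'=b/q$ and $U'=R(\tau_b(D))-\alpha'$. For each admissible $u$, choose $t_u$ with $R(t_u)=\alpha'+u$, and let $v(u)=\Var F_1(t_u)$. For $0<u<1-\alpha'$,
\[
\{U'>u\}\subseteq\{L_D(t_u)/q-R(t_u)\le-u\}\subseteq\{U'\ge u\},
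\]
and the event $\{L_D(t_{-u})/q-R(t_{-u})>u\}$ lies between $\{U'<-u\}$ and $\{U'\le-u\}$. Hoeffding's inequality bounds each tail by $e^{-2qu^2}$. Hence $\E|U'|^3=O(q^{-3/2})$. Since $|U-U'|\le1/q$, it suffices to prove the second-moment claims for $U'$. We treat the upper tail, and the lower tail is handled identically. We have
\[
\E(U')_+^2=\int_0^{1-\alpha'}2u\,\Prob\{L_D(t_u)/q-R(t_u)\le-u\}\,du .
\]
Apply \eqref{eq:BE} with $\E|X_1|^3\le v=v(u)$, and put $y=u\sqrt q$. Replacing the probability by $\Phi(-u\sqrt{q/v})$ causes an error of at most
\[
Cq^{-1/2}\,v/(\sqrt v+y)^3\le Cq^{-1/2}\min\{y^{-1},y^{-3}\}.
\]
If $v=0$, both quantities are zero. The error integrates to $O(q^{-3/2})$.

As in \eqref{eq:L1}, monotonicity gives $|v(u)-v(0)|\le2|u|$ and $|v(0)-\sigma^2|\le2/q$. Let $X$ be standard normal, so that $\Phi(-u\sqrt{q/v(u)})=\Prob\{u\le X\sqrt{v(u)/q}\}$. For $X>0$, solving the quadratic inequalities shows that this event holds when $u\le X\sqrt{v(0)/q}-X^2/q$ and fails when $u>X\sqrt{v(0)/q}+2X^2/q$. Integrating $2u$ and then averaging over $X$ gives $v(0)/(2q)+O(q^{-3/2})$. The truncation at $1-\alpha'$ has an exponentially small effect.
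\end{proof}

By \eqref{eq:cost}, every controller satisfies, with $u=R(A)-\alpha$,
\begin{equation}\label{eq:expand}
\Reg_n(A)=-\mu\,\E u+\tfrac12H\,\E u^2+O(\E|u|^3).
\end{equation}
Lemma~\ref{lem:moments} with $q=n$ and $b=k-1$ now gives \eqref{eq:reg-crc}.

For Algorithm~\ref{alg:exact}, write $u=U+X$ with $U=R(\tau)-\alpha$ and $X=R(A)-R(\tau)$. Theorem~\ref{thm:exact} gives $\E u=0$. The lemma applies to $U$ with $q=h-1$, so $\E U^2=\sigma^2/n+O(n^{-3/2})$ and $\E|U|^3=O(n^{-3/2})$.

The markers have the continuous distribution function $R$, so their images under $R$ are independent uniforms. Given $D^\circ$, each of the gaps $R(\tau^+)-R(\tau)$ and $R(\tau)-R(\tau^-)$ therefore exceeds $x$ with probability at most $(1-x)^{m-1}$, and its $l$th moment is at most $l!/m^l$. Each move has probability at most $m/(h+1)$ given the markers. Hence $\E X^2=O(n^{-3/2})$ and $\E|X|^3=O(n^{-2})$.

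Finally, \eqref{eq:drift} with $\rho=R(\tau)$ gives $|\E[X\mid D^\circ]|\le1/(h+1)$, so $|\E UX|\le\E|U|/(h+1)=O(n^{-3/2})$. Substituting in \eqref{eq:expand} proves \eqref{eq:reg-exact}. \qed

\subsection{Proof of Theorem~\ref{thm:uniform}(iii)}\label{app:smooth}
Constants here may depend on $P$. Choose a small interval $[s^*-\varepsilon,s^*+\varepsilon]$ on which the curves are smooth. By Hoeffding's inequality and the Lipschitz bound, the following hold outside an event of exponentially small probability: $L_S'\ge c_0n$ throughout the interval for a constant $c_0>0$, $L_S(s^*-\varepsilon)<k-2$, and $L_S(s^*+\varepsilon)>k+2$.

The set $I=\{s:k-2\le L_S(s)\le k+2\}$ then has length $O(1/n)$ and contains the window of every $S_{-i}$. Fix $s^\circ\in I$, and put
\[
x_j^\circ=F_j(s^\circ),\qquad w_j^\circ=F_j'(s^\circ)/L_S'(s^\circ),\qquad e^\circ=\sum_{j\in S}w_j^\circ x_j^\circ .
\]
Throughout $I$ we have $F_j=x_j^\circ+O(1/n)$. The ratios $F_j'/L_S'$ and $F_j'/L_{S_{-i}}'$ both equal $w_j^\circ+O(n^{-2})$, and $w_j^\circ=O(1/n)$. Hence $\gamma(S_{-i})=O(1/n)$ and $\bar e_i\le e^\circ+O(1/n)$, so $p_i\ge1-e^\circ-O(1/n)$ for all $i$.

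For $b\in\{k-1,k\}$, Lemma~\ref{lem:excess} gives $L_S(t_j)-L_S(t_0)=x_j^\circ+O(1/n)$. Therefore $F_j(t_j)-F_j(t_0)=w_j^\circ x_j^\circ+O(n^{-2})$, and $e_b=e^\circ+O(1/n)$. It follows that $\Delta=1-e^\circ+O(1/n)$ and $\sum_ig_i=1+O(1/n)$. The unused budget $\Delta-\sum_ip_ig_i$ is thus $O(1/n)$. On the exceptional event it is at most one, so the risk is $\alpha-O(n^{-2})$. Since $s^\circ\to s^*$ in probability, the law of large numbers and bounded convergence give \eqref{eq:limit-excess}.

Because $\tau_{k-1}\le A^\uparrow\le\tau_k$, the positive and negative parts of $u=R(A^\uparrow)-\alpha$ lie between those of the two thresholds. Lemma~\ref{lem:moments} gives $\E u^2=\sigma^2/n+O(n^{-3/2})$ and $\E|u|^3=O(n^{-3/2})$. Now apply \eqref{eq:expand}. \qed

\subsection{Proof of Proposition~\ref{prop:limits}}\label{app:limits}
(i) By continuity, $L_D(s_0)=k-1$. Suppose that the threshold of $A(D)$ is $s_2>s_0$. Choose $s_1\in(s_0,s_2)$ with $L_D(s_1)\le k-1+F_j(s_0)$, and form $S$ by adding the curve $\ind\{s>s_1\}$. When a point of $D$ is held out, the CRC threshold is at least $s_0$. When $j$ is held out, it is at least $s_1$. The added point has held-out loss one. The held-out losses of $A$ therefore total at least $1+(k-1)+F_j(s_1)-F_j(s_0)>k$, contradicting \eqref{eq:orbit}.

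(ii) Let the curves be $\ind\{s>s_j\}$ with $s_1<\dots<s_n$, and put $r=\lfloor k\rfloor$ and $\varphi=k-r\in(0,1)$. Then $s_0(D)=s_r$. For $s'\in(s_r,s_{r+1})$, form $S$ by adding the curve $\varphi\ind\{s>0\}+(1-\varphi)\ind\{s>s'\}$. When any $j\le r$ is held out, the other losses at $s'$ sum to $r-1+\varphi=k-1$. The CRC threshold is then at least $s'$, and point $j$ has loss one. If $\pi$ is the probability that the threshold of $A(D)$ exceeds $s'$, the held-out losses total at least $r+\varphi+(1-\varphi)\pi$. By \eqref{eq:orbit}, $\pi=0$. Let $s'\downarrow s_r$. \qed

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}
The notation $\tO$ hides powers of $\log n$ and constants that depend on $P$. Let $J$ be the Jacobian of $R$ at $\theta^*$.

\paragraph{Uniform deviations.}
Fix a constant $C_0$. Outside an event of probability $O(n^{-3})$, each of the three blocks $E$ satisfies, uniformly in $\theta,\theta'$,
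\begin{align}
|E|^{-1}\sum_{j\in E}\ \sup_{|\theta''-\theta|\le C_0/n}|\ell(Z_j,\theta'')-\ell(Z_j,\theta)|&=\tO(1/|E|),\label{eq:dev1}\\
(\hat R_E-R)(\theta)&=\tO(|E|^{-1/2}),\label{eq:dev2}\\
(\hat R_E-R)(\theta)-(\hat R_E-R)(\theta')&=\tO\big(\sqrt{|\theta-\theta'|/|E|}+1/|E|\big).\label{eq:dev3}
\end{align}
At points of the grid of mesh $1/n$, these follow from Bernstein's inequality and a union bound over $O(n^{2d})$ pairs. Indeed, by (A1) the summands in \eqref{eq:dev1} have mean and variance $O(1/n)$, and those in \eqref{eq:dev3} have variance $O(|\theta-\theta'|)$. The bounds extend off the grid by \eqref{eq:dev1} with a larger constant, since $R$ is Lipschitz. We work on this good event, with $n$ large.

\paragraph{The pilot.}
Continuity of $R$, compactness and (A2) give $|R(\theta)-\alpha|\ge c_0|\theta-\theta^*|$ on $\Theta$ for some $c_0>0$. Comparing $\theta_0$ with the grid point nearest $\theta^*$ and using \eqref{eq:dev2} gives $\theta_0-\theta^*=\tO(n^{-0.45})$. Since $(m\eta)^{-1/2}\le\eta$, Taylor's theorem and \eqref{eq:dev3} show that the matrix of difference quotients is $J+\tO(\eta)$. Hence $\Gamma=J^{-1}+\tO(\eta)$.

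\paragraph{The Newton step.}
By \eqref{eq:dev2}, $\alpha-\hat R_{D^\circ}(\theta_0)=\tO(n^{-0.45})$, and removing one point changes $\hat R_{D^\circ}$ by $O(1/n)$. Thus $\theta_1-\theta_0=\tO(n^{-0.45})$, and $|\theta_j-\theta_1|\le C_0/n$ for all $j$, with $C_0$ depending only on $J$ and $d$. Taylor's theorem gives
\[
R(\theta_1)-R(\theta_0)=J(\theta_1-\theta_0)+\tO(n^{-0.9})=\alpha-\hat R_{D^\circ}(\theta_0)+\tO(n^{-0.75}).
\]
Put $\bar g=\hat R_{D^\circ}(\theta^*)-\alpha$. By \eqref{eq:dev3}, $\hat R_{D^\circ}-R$ equals $\bar g+\tO(n^{-0.725})$ at both $\theta_0$ and $\theta_1$. Therefore
\begin{equation}\label{eq:linear}
R(\theta_1)-\alpha=-\bar g+\tO(n^{-0.725})
\end{equation}
and $\hat R_{D^\circ}(\theta_1)-\alpha=\tO(n^{-0.725})$. Together with \eqref{eq:dev1}, this gives $\delta=\tO(n^{-0.725})$. In particular $\|\delta\|_1\le\eta$.

\paragraph{The report.}
Taylor's theorem and \eqref{eq:dev3} give
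\[
\hat R_{D^{\rm m}}(\theta^{(r)})-\hat R_{D^{\rm m}}(\theta_1)=\operatorname{sign}(\delta_r)\,\eta\,\{\mathbf e_r+\tO(\eta)\}.
\]
Hence $\hat R-\alpha=-\delta+\sum_r\delta_r\{\mathbf e_r+\tO(\eta)\}=\tO(n^{-1.025})$. The report is bounded off the good event, so $\E|\hat R-\alpha|=o(1/n)$.

\paragraph{Risk and regret.}
Let $u=R(\hat\theta)-\alpha$. By \eqref{eq:report}, $\E u=\E\hat R-\alpha=o(1/n)$. On the good event, the move adds to \eqref{eq:linear} a term whose conditional second moment is $O(\eta^2\sum_r\pi_r)=\tO(n^{-1.025})$. Thus $\E|u+\bar g|^2=o(1/n)$. Since $\E\bar g\bar g^\top=\Sigma/h$ and $h/n\to1$, the Cauchy--Schwarz inequality gives $\E uu^\top=\Sigma/n+o(1/n)$.

On the good event $\hat\theta-\theta^*=\tO(\eta)$, and off it the cost is bounded. Condition (A3) therefore gives
\[
\E K(a_{\hat\theta})-K(a^*)=\frac{\tr(H\Sigma)}{2n}+o(1/n).
\]
Finally, $\E V\le\E|\hat R-\alpha|=o(1/n)$. By Theorem~\ref{thm:audit}, the audit changes the action with probability $o(1/n)$, so it changes both the risk and the expected cost by $o(1/n)$. \qed

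\end{document}
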